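\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Twisted group algebras and Gram matrices]{Gram matrices and quantum automorphisms of twisted group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Banica, Bichon and Curran that $A_{aut}(\mathbb C_\sigma[G])$ and $A_{aut}(\mathbb C[G])$ are $2$-cocycle twists of each other, for every finite group $G$ and every $2$-cocycle $\sigma$. Each of these Hopf algebras is presented by commutation with one Gram matrix, and the two Gram matrices are conjugate by a diagonal matrix. The isomorphism is therefore a rescaling of monomials.
\end{abstract}

\maketitle

\section*{Introduction}

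Quantum automorphism groups go back to Wang \cite{wan}, who attached to a finite dimensional $C^*$-algebra $B$ a Hopf algebra $A_{aut}(B)$, universal for trace-preserving coactions on $B$. Banica, Bichon and Curran proved in \cite[Theorem 1.3]{bbc} that when $B$ is the algebra of a finite group, twisting $B$ by a $2$-cocycle $\sigma$ has the effect of twisting $A_{aut}(B)$. In the conventions used below, their result reads:
$$A_{aut}(\mathbb C_\sigma[G])\simeq A_{aut}(\mathbb C[G])^{1/\sigma}$$

A morphism from left to right is easy to find, and the issue is its injectivity. Two main methods are available for results of this kind:
\begin{enumerate}
\item Representation theory. In \cite{bbc}, injectivity comes from the fusion rules computed in \cite{ban}. A variant, due to Brannan, Elzinga, Harris and Yamashita \cite[Theorem 3.1]{beh}, uses Mrozinski's classification of the $SO(3)$-deformations \cite{mro}.

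\item Twisting back and forth. One twists the universal coaction to get a morphism, transports the inverse cocycle along it, twists again to get a second morphism, and compares the two by universality. For arguments by universality, see \cite[Theorem 3.3]{beh} and, in other settings, \cite{gjo} and \cite[Theorem 2.2.3]{hnu}.
\end{enumerate}

The second method is the simplest earlier one that we know. It is short, but it sits on top of two pieces of theory. One is the construction of $A_{aut}$. The other is the general theory of twisting: a twist is again a Hopf algebra, comodule algebras and morphisms can be twisted along with it, and all these operations can be undone.

We show here that the first piece, suitably written, already contains the theorem. For a word $v$ in the alphabet $G$, let $e_v\in\mathbb C_\sigma[G]$ be the product of the corresponding basis vectors. We construct $A_{aut}(\mathbb C_\sigma[G])$ by asking the matrix of all monomials in the generators to commute with the Gram matrix $P^\sigma_{v,w}=tr(e_v^{-1}e_w)$. The cocycle only rescales the vectors $e_v$, so there is a diagonal matrix $D$ such that:
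$$P^\sigma=D^{-1}P^1D$$

Conjugation by $D$ rescales the monomial basis of the free algebra, and takes one defining ideal onto the other. Our map is thus bijective from the start, and no injectivity argument is needed. The proof quotes no theorem on quantum groups or on twists, not even the existence of $A_{aut}$.

Several of the ingredients are known. The formula for the rescaling is in \cite[Proposition 1.4]{bbc}, where it is deduced from the theorem. Presentations by commutation with scalar matrices are familiar from \cite{frt}, and from \cite{ban} in the case of $A_{aut}$. Twisting a matrix bialgebra through its row and column gradings is an idea of Artin, Schelter and Tate \cite{ast}, and it is standard that homogeneous ideals survive such twists, see e.g. \cite[Section 6]{gle}. That a twist conjugates the intertwiners is Drinfeld's point of view; see Gromada \cite{gro} for a Tannakian treatment with $G$ abelian. What we add is the presentation by a single Gram matrix, and the direct proof that comes with it.

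Section 1 contains the presentation, and Section 2 the proof of the theorem. In Section 3 we recover the probabilistic application in \cite{bbc}, and Section 4 has a few comments.

\section{The presentation result}

Algebras and algebra maps are unital. Fix a finite group $G$ and a normalized $2$-cocycle $\sigma:G\times G\to\mathbb C^*$. This means that $e_ge_h=\sigma(g,h)e_{gh}$ defines an associative algebra $B=\mathbb C_\sigma[G]$, with basis $(e_g)_{g\in G}$ and unit $e_1$. The canonical trace of $B$, which is the normalized trace of left multiplication, is $tr(e_g)=\delta_{g,1}$. Each $e_g$ is invertible, with inverse proportional to $e_{g^{-1}}$, so every $b\in B$ expands as:
\begin{equation}\label{exp}
b=\sum_{k\in G}tr(e_k^{-1}b)\,e_k
\end{equation}

For any algebra $R$, the linear maps $\rho:B\to B\otimes R$ correspond to the matrices $x\in M_G(R)$, through $\rho(e_h)=\sum_ge_g\otimes x_{g,h}$. We call $x$ \emph{admissible} if it is invertible, and if $\rho$ is an algebra map preserving the trace, in the sense that $(tr\otimes id)\rho=tr(\cdot)1$.

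When $R$ is a Hopf algebra, $\rho$ is a comodule structure exactly when:
\begin{equation}\label{com}
\Delta(x_{g,h})=\sum_kx_{g,k}\otimes x_{k,h},\qquad\varepsilon(x_{g,h})=\delta_{g,h}
\end{equation}
In this case $x$ has the inverse $(S(x_{g,h}))$. So a trace-preserving coaction on the algebra $B$ is the same thing as an admissible matrix satisfying \eqref{com}. By definition, $A_{aut}(B)$ is the Hopf algebra with such a coaction from which every other one is obtained by a unique Hopf algebra map.

\begin{definition}
For a word $v=(v_1,\ldots,v_m)$ in the alphabet $G$, we set $e_v=e_{v_1}\cdots e_{v_m}$, with $e_\emptyset=1$. The Gram matrix $P=P^\sigma$, indexed by the words of all lengths, is:
$$P_{v,w}=tr(e_v^{-1}e_w)$$
The monomial matrix $X$ of $x\in M_G(R)$ has entries $X_{v,w}=x_{v_1,w_1}\cdots x_{v_m,w_m}$ when $v,w$ have the same length $m\geq0$, and $X_{v,w}=0$ otherwise.
\end{definition}

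Since $X$ is block diagonal with finite blocks, the matrix products below involve only finite sums. We identify the one-letter words with the elements of $G$.

\begin{lemma}\label{adm}
A matrix $x\in M_G(R)$ is admissible if and only if $XP=PX$.
\end{lemma}

\begin{proof}
Define $y\in M_G(R)$ by $\rho(e_g^{-1})=\sum_he_h^{-1}\otimes y_{g,h}$. Define $Y$ like $X$, but in reverse order, by $Y_{v,w}=y_{v_m,w_m}\cdots y_{v_1,w_1}$. Note that $y=x^{-1}$ implies $Y=X^{-1}$.

If $\rho$ is an algebra map, then:
$$\rho(e_v^{-1}e_w)=\sum_{s,t}e_s^{-1}e_t\otimes Y_{v,s}X_{t,w}$$
If $\rho$ also preserves the trace, we apply $tr\otimes id$. Since $P_{g,h}=\delta_{g,h}$ for $g,h\in G$, we get:
\begin{equation}\label{iso}
P=YPX,\qquad\text{and in particular}\qquad 1=yx
\end{equation}
For $x$ admissible this gives $y=x^{-1}$, so $Y=X^{-1}$, and $XP=PX$.

Conversely, assume $XP=PX$. We read this equation at the entries $(k,v)$, $(\emptyset,h)$ and $((g,k),\emptyset)$. In the first and third cases we tensor with $e_k$ and sum over $k$, using \eqref{exp}. The results are, respectively:
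\begin{align*}
\rho(e_v)&=\textstyle\sum_se_s\otimes X_{s,v}=\rho(e_{v_1})\cdots\rho(e_{v_m})\\
tr(e_h)1&=\textstyle\sum_gtr(e_g)x_{g,h}\\
\textstyle\sum_h(1\otimes x_{g,h})\rho(e_h^{-1})&=e_g^{-1}\otimes1
\end{align*}
By the first two formulae $\rho$ is a trace-preserving algebra map, so $yx=1$ by \eqref{iso}. The third formula says that $xy=1$.
\end{proof}

Let $T$ be the free algebra on symbols $x_{g,h}$, with the bialgebra structure \eqref{com}. The monomials $X_{v,w}$, with $v,w$ of equal length, form a basis of $T$. They satisfy $\Delta(X)=X'X''$ and $\varepsilon(X)=1$, where $X'=(X_{v,w}\otimes1)$ and $X''=(1\otimes X_{v,w})$. Here and below, maps are applied to matrices entry by entry.

\begin{proposition}\label{pre}
Let $I_\sigma\subset T$ be the ideal generated by the entries of the commutator $[X,P^\sigma]$. Then $A_\sigma=T/I_\sigma$ is the Hopf algebra $A_{aut}(\mathbb C_\sigma[G])$.
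\end{proposition}

\begin{proof}
We have $\Delta[X,P]=[X',P]X''+X'[X'',P]$ and $\varepsilon[X,P]=0$, so $A_\sigma$ is a bialgebra. By Lemma \ref{adm} and its proof, $x$ is admissible over $A_\sigma$, with inverse $y$. The antihomomorphism $T\to A_\sigma$ given by $x\mapsto y$ sends $X$ to $Y=X^{-1}$, which commutes with $P$. It therefore descends to $A_\sigma$, and is an antipode because $xy=yx=1$.

Thus $A_\sigma$ is a Hopf algebra with a trace-preserving coaction on $B$. If $H$ is another one, then by Lemma \ref{adm} its matrix satisfies the defining relations of $A_\sigma$. This matrix is then the image of $x$ under a unique algebra map $A_\sigma\to H$, which is a Hopf algebra map by \eqref{com}.
\end{proof}

\section{The rescaling argument}

We first recall the terms of the statement, from \cite{doi}. A $2$-cocycle on a Hopf algebra $H$ is a convolution invertible form $\alpha:H\otimes H\to\mathbb C$ such that $\alpha(a,1)=\alpha(1,a)=\varepsilon(a)$ and, in Sweedler notation, $\sum\alpha(a_1,b_1)\alpha(a_2b_2,c)=\sum\alpha(b_1,c_1)\alpha(a,b_2c_2)$. The corresponding twist is the coalgebra $H$ with the new product:
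$$a*b=\sum\alpha(a_1,b_1)\,a_2b_2\,\alpha^{-1}(a_3,b_3)$$

For a word $v$, write $\bar v=v_1\cdots v_m\in G$. The trace-preserving coaction $e_g\mapsto e_g\otimes g$ gives a Hopf algebra map $\pi:A_\sigma\to\mathbb C[G]$, with $\pi(X_{v,w})=\delta_{v,w}\bar v$. Any normalized $2$-cocycle $\tau$ on $G$ extends linearly to a $2$-cocycle on $\mathbb C[G]$, and so pulls back to a $2$-cocycle $\tau\circ(\pi\otimes\pi)$ on $A_\sigma$. We write $A_\sigma^\tau$ for the twist by this cocycle. Its product is:
\begin{equation}\label{twi}
X_{v,w}*X_{s,t}=\frac{\tau(\bar v,\bar s)}{\tau(\bar w,\bar t)}\,X_{v,w}X_{s,t}
\end{equation}

Finally, define $\Omega(v)\in\mathbb C^*$ by $e_v=\Omega(v)e_{\bar v}$ in $\mathbb C_\sigma[G]$. The trivial cocycle is denoted by $1$, so that $A_1=A_{aut}(\mathbb C[G])$.

\begin{theorem}[Banica, Bichon, Curran]\label{main}
For any finite group $G$ and any $2$-cocycle $\sigma$ on $G$, each of $A_{aut}(\mathbb C_\sigma[G])$ and $A_{aut}(\mathbb C[G])$ is a $2$-cocycle twist of the other. More precisely,
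$$F(X_{v,w})=\Omega(v)^{-1}\Omega(w)X_{v,w}$$
defines Hopf algebra isomorphisms $A_\sigma\simeq A_1^{1/\sigma}$ and $A_\sigma^\sigma\simeq A_1$.
\end{theorem}

\begin{proof}
The formula rescales a basis of $T$, so it defines a linear bijection $F:T\to T$, fixing $1$. With $D=diag(\Omega(v))$ we have $F(X)=D^{-1}XD$, so $F$ preserves $\Delta$ and $\varepsilon$. We also have $P^\sigma_{v,w}=\Omega(v)^{-1}\delta_{\bar v,\bar w}\Omega(w)$, that is, $P^\sigma=D^{-1}P^1D$. Therefore:
\begin{equation}\label{rel}
F[X,P^\sigma]=D^{-1}[X,P^1]D
\end{equation}

Next, $e_{vs}=e_ve_s$ for the concatenated word $vs$, so $\Omega(vs)=\sigma(\bar v,\bar s)\Omega(v)\Omega(s)$. Therefore:
\begin{equation}\label{mul}
F(X_{v,w}X_{s,t})=\frac{\sigma(\bar w,\bar t)}{\sigma(\bar v,\bar s)}\,F(X_{v,w})F(X_{s,t})
\end{equation}

Grade the algebra $T$ by $G\times G$, with $X_{v,w}$ of degree $(\bar v,\bar w)$. The scalar in \eqref{mul} depends only on the degrees, so on homogeneous elements $F$ is multiplicative up to a nonzero scalar. The entry $[X,P^\sigma]_{v,w}$ is homogeneous of degree $(\bar v,\bar w)$, because $P^\sigma_{s,t}=0$ unless $\bar s=\bar t$. Hence by \eqref{rel}, for any monomials $a,b$:
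$$F\big(a\,[X,P^\sigma]_{v,w}\,b\big)\in\mathbb C^*\cdot a\,[X,P^1]_{v,w}\,b$$

These elements span the two ideals, so $F(I_\sigma)=I_1$, and $F$ induces a coalgebra isomorphism $A_\sigma\to A_1$. By \eqref{twi}, formula \eqref{mul} reads $F(ab)=F(a)*F(b)$ with the product of $A_1^{1/\sigma}$, and it also reads $F(a*b)=F(a)F(b)$ with the product of $A_\sigma^\sigma$. So $F$ matches the products, units, coproducts and counits in both cases, and these determine the antipodes.
\end{proof}

The Haar integral is characterized in terms of $\Delta$ and $1$ alone, so $F$ preserves it. Thus we have obtained \cite[Proposition 1.4]{bbc} as well.

\section{Matrices and points}

The proof of the theorem is now complete. In this section we relate it to the $C^*$-algebraic setting, and we recover its main application.

When $|\sigma|=1$, the algebra $B$ is a $C^*$-algebra with $e_g^*=e_g^{-1}$, and $P$ is Hermitian. A coaction of a Hopf $*$-algebra is then involutive exactly when $x_{g,h}^*=y_{h,g}$. This formula defines an antilinear antihomomorphism on $A_\sigma$, since it sends $[X,P]_{v,w}$ to $[P,Y]_{w,v}=0$. It squares to the identity because $\rho(b^*)=\rho(b)^*$, and it commutes with $\Delta$ because $y=S(x)$. So $A_\sigma$ is also universal among Hopf $*$-algebras, and is the Hopf $*$-algebra of Wang's compact quantum group.

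We use two standard identifications, from \cite{wan} and \cite{ban}. First, $A_{aut}(\mathbb C^N)$ is the algebra $A_s(N)$ of the universal magic unitary $p$, coacting by $\delta_j\mapsto\sum_i\delta_i\otimes p_{i,j}$. Second, if $A_o(n)$ is the algebra of the universal orthogonal matrix $u$, then $A_{aut}(M_n(\mathbb C))$ is its Hopf subalgebra generated by the products $u_{ij}u_{kl}$, coacting by $E_{jl}\mapsto\sum_{i,k}E_{ik}\otimes u_{ij}u_{kl}$.

\begin{theorem}[{\cite[Theorems 2.5 and 3.2]{bbc}}]
The assignment
$$u_{ij}^2\mapsto\frac1n\sum_{a,b}p_{ia,jb}$$
extends to an isomorphism between the subalgebras of $A_o(n)$ and $A_s(n^2)$ generated by these elements, and it preserves the Haar integrals. In particular, the two families have the same joint law.
\end{theorem}

\begin{proof}
Take $G=\mathbb Z_n^2$ and $\sigma((k,l),(k',l'))=\zeta^{lk'}$, with $\zeta$ a primitive $n$-th root of unity. The matrices $U=\sum_i\zeta^iE_{ii}$ and $V=\sum_iE_{i,i+1}$ generate $M_n(\mathbb C)$ and satisfy $VU=\zeta UV$, so $e_{(k,l)}\mapsto U^kV^l$ identifies $\mathbb C_\sigma[G]$ with $M_n(\mathbb C)$. Sending $e_{(k,l)}$ to the function $(i,a)\mapsto\zeta^{ki+la}$ identifies $\mathbb C[G]$ with $\mathbb C^{n^2}$.

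The element $q_i=\frac1n\sum_k\zeta^{-ik}e_{(k,0)}$ is $E_{ii}$ in the first algebra, and $\sum_a\delta_{ia}$ in the second. Since $\sigma$ is trivial on the subgroup $K=\mathbb Z_n\times\{0\}$, we have in both cases:
$$(tr\otimes id)\big((q_i\otimes1)\rho(q_j)\big)=\frac1{n^2}\sum_{k,l}\zeta^{ik-jl}x_{(k,0),(l,0)}$$
The left side is $n^{-1}u_{ij}^2$ in the first case, and $n^{-2}\sum_{a,b}p_{ia,jb}$ in the second. Now $\Omega=1$ on the words with letters in $K$. So $F$ sends the first element to the second, and is multiplicative on the subalgebra generated by the $x_{g,h}$ with $g,h\in K$. We already know that $F$ is injective and preserves the Haar integrals.
\end{proof}

\section{Concluding remarks}

We end with three comments on the scope of the argument.

\begin{enumerate}
\item The relations listed in \cite[Proposition 1.2]{bbc} are the entries of $XP=PX$ at words of lengths $(0,1)$, $(1,0)$, $(1,2)$ and $(2,1)$. Collecting the relations in one matrix is what removes the cocycle computations. The only facts about $\sigma$ that we needed are that $\mathbb C_\sigma[G]$ is an algebra, and that $e_v$ is a nonzero multiple of $e_{\bar v}$.

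\item Sections 1 and 2 use neither positivity nor semisimplicity. If $tr(e_g)=\delta_{g,1}$ is taken as the definition of the trace, they hold unchanged over any field, even when the characteristic divides $|G|$.

\item The result in \cite[Theorem 3.3]{beh} goes further than \cite{bbc} in another direction, as it allows any unitary $2$-cocycle on the quantum automorphism group of a $C^*$-algebra with a $\delta$-form. We have not treated that case, where no diagonal form for $D$ is to be expected.
\end{enumerate}

\end{document}
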